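\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\renewcommand*{\leq}{\leqslant} \renewcommand*{\geq}{\geqslant}
\newcommand*{\vare}{\varepsilon}
\newcommand*{\mC}{\mathbb C} \newcommand*{\mR}{\mathbb R}
\newcommand*{\mT}{\mathbb T} \newcommand*{\mZ}{\mathbb Z}
\newcommand*{\cA}{\mathcal A} \newcommand*{\cB}{\mathcal B}
\newcommand*{\cE}{\mathcal E} \newcommand*{\cG}{\mathcal G}
\newcommand*{\cH}{\mathcal H} \newcommand*{\cL}{\mathcal L}
\newcommand*{\cN}{\mathcal N} \newcommand*{\cR}{\mathcal R}
\newcommand*{\cS}{\mathcal S} \newcommand*{\cT}{\mathcal T}
\newcommand*{\cW}{\mathcal W}
\newcommand*{\fR}{\mathfrak R} \newcommand*{\fT}{\mathfrak T}
\newcommand*{\fZ}{\mathfrak Z}
\newcommand*{\bF}{\mathbf F} \newcommand*{\bW}{\mathbf W}
\newcommand*{\sE}{\mathsf E}
\DeclareMathOperator{\codim}{codim} \DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\re}{Re} \DeclareMathOperator{\im}{Im}
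\newtheorem{lem}{Lemma} \newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[The reversible context~2 via the implicit function theorem]%
{Lower dimensional tori in the reversible context~2 \\
via the ordinary implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
M.~B.~Sevryuk derived the persistence of lower dimensional reducible tori in
the reversible context~2 of KAM theory from Moser's modifying terms theorem.
We give a short proof that uses no KAM-type theorem. It consists of one
application of the ordinary implicit function theorem in a Banach space of
sequences, and it yields analyticity in the perturbation parameter $\vare$
rather than in $\sqrt\vare$. The analyticity clause of the original statement
needs one exception. If the torus has dimension at least two and an
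uncontrolled real part of a Floquet exponent coincides with another one, the
family of tori is $C^\infty$, but an example shows that it need not be
analytic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Reversible Systems and Their Invariant Tori}

Let $G$ be an involution of a manifold. A vector field $V$ is called
\emph{$G$-reversible} if $V\circ G=-DG\cdot V$, that is, if $G$ turns the
trajectories of $V$ into trajectories run backwards; see \cite{LR98,S86} for
background. KAM theory for such fields deals with tori that are invariant
under both the flow and $G$. We are concerned with tori of the following kind.

\begin{defn}[\cite{BHS96,M67}]\label{defFloq}
An invariant $n$-torus is \emph{reducible}, with \emph{frequency vector}
$\omega$ and \emph{Floquet matrix} $\Lambda$, if it is the set $\{X=0\}$ in
some coordinates $(\xi,X)$, $\xi\in\mT^n=(\mR/2\pi\mZ)^n$, in which the system
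reads $\dot\xi=\omega+O(|X|)$, $\dot X=\Lambda X+O(|X|^2)$ with constant
$\omega$ and $\Lambda$. The eigenvalues of $\Lambda$ are the \emph{Floquet
exponents}.
\end{defn}

\subsection{The Reversible Context~2}

In the terminology of \cite{BHS96}, a torus $\cT$ belongs to the
\emph{reversible context~2} if $\dim\Fix G<\frac12\codim\cT$. The first
persistence theorems in this context are due to Sevryuk, who treated
$\dim\Fix G=0$ in \cite{S11} and the lower dimensional case $\dim\Fix G>0$ in
\cite{S12}. The main result of \cite{S12}, Theorem~2 in the arXiv numbering,
is the subject of this paper.

Its proof in \cite{S12} rests on Moser's modifying terms theorem \cite{M67}.
One checks the Lie-algebraic hypotheses of that theorem, rescales by
$\sqrt\vare$, and then removes the modifying terms by adjusting the
parameters. Later Sevryuk constructed Whitney smooth families of such tori
\cite{S16,S17}, this time from a theorem of Broer, Ciocci, Han{\ss}mann, and
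Vanderbauwhede \cite{BCHV09}. Either way, the small divisors are handled by a
substantial quoted result. Moser's theorem itself has been extended by Wagener
\cite{W10} and reproved by Massetti \cite{Ma19}, whose proof goes through an
inverse function theorem in scales of analytic spaces, established by Newton's
method.

\subsection{The Method}

Our goal is a complete proof, small divisors included, from ordinary calculus
in Banach spaces. It rests on two observations.

First, the involution in \cite{S12} is $(x,y,z)\mapsto(-x,-y,Kz)$, so it treats
the angles $x$ and the variables $y$ alike. We may therefore regard the
displacement in all three variables as a single vector $v$, driven by the fixed
rotation $\dot\theta=\omega$. All changes of variables are then affine in $v$
and leave $\theta$ alone. No diffeomorphisms of the torus are composed or
inverted in the iteration.

Second, we do not run the iteration step by step. The whole sequence of
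remainders is a single unknown, and the recursion is a single equation in a
Banach space. With suitable weights, this equation is smooth and its
linearization is inverted by two geometric series. The implicit function
theorem then gives the convergence, the values of the external parameters, and
the dependence on $\vare$ at once. There are no quadratic error estimates, no
inductive smallness conditions, and no shrinking parameter domains. The result
is analytic in $\vare$ itself, as was expected but not proved in \cite{S12}.

The ingredients have precedents. The modifying terms, and the idea of leaving
real parts of Floquet exponents free, are Moser's \cite{M67}. Affine changes of
variables for quasi-periodically forced systems were used by Jorba and Sim\'o
\cite{JS96}, and solving for an embedding together with a frame is the
parameterization method \cite{LGJV05}. The closest in spirit is the
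renormalization approach of Koch \cite{K99} and Koch and Koci\'c \cite{KK10},
where systems possessing a torus form the stable manifold of a sequence of
transformations. Obtaining a stable manifold from the implicit function theorem
in a space of sequences is Irwin's device \cite{I70}. KAM schemes with merely
geometric convergence go back to R\"ussmann, see \cite{P11}, and Alazard and
Shao \cite{AS23} reach KAM theorems from standard fixed point theorems by a
different, paradifferential, route.

\subsection{A Correction to the Statement}

The theorem of \cite{S12} asserts that the family of tori is analytic jointly
in the parameters and in $\sqrt\vare$, up to $\vare=0$. Its hypotheses allow
two different Floquet exponents, not conjugate to each other, to have the same
positive real part. If $n\geq2$ and one of these real parts is not among those
kept fixed, the analyticity assertion is false in general
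(Proposition~\ref{counter}). In this exceptional case we prove all the other
assertions, with a family that is $C^\infty$ everywhere and analytic on an open
dense set. In all remaining cases we prove the theorem in full.

\subsection{Structure of the Paper}

Section~\ref{tool} sets up the equation in the space of sequences. The theorem
is stated and proved in Section~\ref{cont2}. Section~\ref{exception}, on which
that proof does not depend, is devoted to the exceptional case.

\section{The Iteration as a Single Equation}\label{tool}

\subsection{Notation}

Fix integers $n,m,p\geq1$ and $d_1,d_2,d_3\geq0$ with $d_1+d_2+2d_3=p$. Put
$d=d_2+d_3$ and $N=n+m+2p$, and write vectors of $\mC^N$ as
$v=(v_1,v_2,v_3)\in\mC^n\times\mC^m\times\mC^{2p}$. We use the maximum norm and
the associated operator norm, except that $|j|=\sum|j_a|$ for integer vectors.
Set $\partial_\omega=\sum\omega_a\partial/\partial\theta_a$ and
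\[
K=\diag(1,-1,\ldots,1,-1)\in\mathsf{GL}(2p,\mR),\qquad R=\diag(-I_{n+m},K).
\]
As in \cite{S12}, for $\alpha\in\mR^{d_1+d_3}$ and $\beta\in\mR^d$ let
$\fT(\alpha,\beta)$ be the block diagonal matrix with the blocks
\begin{gather*}
\alpha_a\sE\quad(1\leq a\leq d_1),\qquad
\begin{pmatrix}0&\beta_a\\-\beta_a&0\end{pmatrix}\quad(1\leq a\leq d_2),\\
\begin{pmatrix}\alpha_{d_1+a}\sE&\beta_{d_2+a}\sE\\
-\beta_{d_2+a}\sE&\alpha_{d_1+a}\sE\end{pmatrix}\quad(1\leq a\leq d_3),
\qquad\text{where }\sE=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{gather*}
These matrices anti-commute with $K$. They are normal and commute with each
other, so they have a common eigenbasis. The eigenvalues of the blocks are
$\pm\alpha_a$, $\pm i\beta_a$, and $\pm\alpha_{d_1+a}\pm i\beta_{d_2+a}$.

A \emph{field} is a holomorphic function $F(\theta,v)$ with values in $\mC^N$,
$2\pi$-periodic in each component of $\theta\in\mC^n$. Put
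$F^*(\theta,v)=RF(-\theta,Rv)$. A field is \emph{reversible} if $F^*=-F$,
\emph{equivariant} if $F^*=F$, and \emph{real} if it is real at real points.
Its \emph{tail} is
\[
TF=F-F(\theta,0)-F_v(\theta,0)v.
\]

We use two standard facts about Banach spaces (see \cite[\S15]{D85} and
\cite[Chapter~II]{Mu86}).
\begin{itemize}
\item[(F1)] If a $C^\infty$ (analytic) equation has a solution at which its
derivative in the unknown is an isomorphism, then the nearby solutions form the
graph of a $C^\infty$ (analytic) function of the parameters.
\item[(F2)] A locally bounded mapping from an open set of a complex Banach
space into a space of functions with a weighted supremum norm is holomorphic if
its value at each point is holomorphic along complex lines. (Cauchy's
inequalities make the Taylor series converge in norm.)
\end{itemize}
When applying (F2), we drop the reality condition from the spaces involved.

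\subsection{The Homological Equation}

Fix $\omega\in\mR^n$ and vectors $\alpha^0$, $\beta^0$ with positive components
such that $\fT(\alpha^0,\beta^0)$ has simple spectrum and, for some $\gamma>0$
and $\tau>n-1$,
\begin{equation}
|\langle j,\omega\rangle+\langle J,\beta^0\rangle|\geq\gamma|j|^{-\tau}
\qquad(j\in\mZ^n\setminus\{0\},\ J\in\mZ^d,\ |J|\leq2).
\label{Dioph}
\end{equation}
Let $\cA$ be an open ball around $\alpha^0$ on whose closure the components of
$\alpha$ stay positive and the spectrum of $\fT(\alpha,\beta^0)$ stays simple.
For $\alpha\in\cA$ and an affine field $W=B(\theta)+C(\theta)v$, put
\[
\Omega_\alpha=\diag\bigl(0_{n+m},\fT(\alpha,\beta^0)\bigr),\qquad
\cL_\alpha W=\partial_\omega W+C\Omega_\alpha v-\Omega_\alpha W.
\]
Complete the first $n+m$ standard vectors to a common eigenbasis
$e_1,\ldots,e_N$ of the matrices $\Omega_\alpha$, by means of the eigenbasis
above. Let $\lambda_a$ be the eigenvalues and $v^{(a)}$ the coordinates. The
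\emph{monomials} $e^{i\langle j,\theta\rangle}e_a$ and
$e^{i\langle j,\theta\rangle}v^{(a')}e_a$ are eigenvectors of $\cL_\alpha$.
Their eigenvalues, which we call \emph{divisors}, are
\[
i\langle j,\omega\rangle-\lambda_a\qquad\text{and}\qquad
i\langle j,\omega\rangle+\lambda_{a'}-\lambda_a.
\]
For $j\neq0$, a divisor is at least $\gamma|j|^{-\tau}$ in modulus, by
\eqref{Dioph} applied to its imaginary part. For $j=0$, it is either bounded
away from zero on $\cA$ or identically zero. In the last case the monomial is
called \emph{resonant}.

Expand the affine part $F-TF$ of a field in monomials. Let $\Pi F$ be the sum
of the resonant terms, and let $\cG_\alpha F$ be the sum of the other terms,
each divided by its divisor. The operator $\Pi$ does not depend on $\alpha$,
and
\begin{equation}
\cL_\alpha\cG_\alpha F=F-TF-\Pi F.
\label{homol}
\end{equation}

\begin{lem}\label{algebra}
If $F$ is real and reversible, then so are $TF$ and $\Pi F$, whereas
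$\cG_\alpha F$ is real and equivariant. The real reversible sums of resonant
monomials form the space
\[
\fR=\bigl\{\mu=(\sigma,\,\psi,\,\fT(q,r)v_3)\bigm|
\sigma\in\mR^n,\ \psi\in\mR^m,\ q\in\mR^{d_1+d_3},\ r\in\mR^d\bigr\}.
\]
\end{lem}

\begin{proof}
Complex conjugation commutes with $\cL_\alpha$, and $*$ anti-commutes with
$\cL_\alpha$ because $R\Omega_\alpha=-\Omega_\alpha R$. These two operations
commute with $T$ and send the eigenspace of a divisor $\Delta$ to those of
$\bar\Delta$ and $-\Delta$, respectively. This gives the first assertion.

A reversible sum of resonant monomials is a field $b+cv$ with constant
coefficients such that $\Omega_\alpha b=0$, $c\Omega_\alpha=\Omega_\alpha c$,
$Rb=-b$, and $RcR=-c$. Thus $b=(\sigma,\psi,0)$ and $c=\diag(c',c'')$. Since
$R=-I$ on the first block, $c'=0$. The block $c''$ is diagonal in the
eigenbasis and has opposite entries on the eigenlines interchanged by $K$. So
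it ranges over a space of dimension at most $p$, which the matrices $\fT(q,r)$
fill.
\end{proof}

\subsection{Spaces of Sequences}

Fix $\rho>0$. For $k\geq0$ put
\[
\rho_k=\rho+\frac{\rho}{k+1},\qquad
D_k=\{|\im\theta|<\rho_k,\ |v|<4^{-k}\},\qquad
\|F\|_k=8^k\sup_{D_k}|F|.
\]
Let $\cE_k$ be the Banach space of bounded real reversible fields on $D_k$ with
this norm. Below, $\Gamma$ stands for various constants independent of $k$,
$l$, $j$, and $\alpha$. For $F\in\cE_k$, Cauchy's inequality gives
\begin{equation}
|F(\theta,0)|\leq8^{-k}\|F\|_k,\qquad |F_v(\theta,0)|\leq2^{-k}\|F\|_k.
\label{jet}
\end{equation}
Consequently,
\begin{equation}
\|TF\|_l\leq3\cdot2^{k-l}\|F\|_k\quad(l\geq k),\qquad
\|\Pi F\|_l\leq\Gamma\,2^{l-k}\|F\|_k\quad(l\leq k).
\label{hyperb}
\end{equation}
Indeed, $\|TF\|_k\leq3\|F\|_k$, and by the Schwarz lemma the supremum of $|TF|$
drops by a factor of at least $16^{l-k}$ from $D_k$ to $D_l$. The second
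estimate follows from \eqref{jet}, since $\Pi$ acts separately on the constant
and linear terms. The weight $8^k$ lies between $4^k$ and $16^k$ so that both
estimates decay.

Let $\cE$ be the Banach space of sequences $\bF=(F_k)_{k\geq0}$, $F_k\in\cE_k$,
with finite norm $\|\bF\|=\sup_k\|F_k\|_k$. Let $\cW$ be the Banach space of
sequences $\bW$ of real equivariant affine fields
$W_k=B_k(\theta)+C_k(\theta)v$, defined for $|\im\theta|<\rho_{k+1}$, with
finite norm
\[
\|\bW\|=\sup_{k,\theta}\bigl(4^k|B_k(\theta)|+(k+1)^2|C_k(\theta)|\bigr).
\]
For $\alpha^*\in\cA$, denote by $L(\alpha^*)$ the subspace of all $\alpha$ such
that $\alpha_a=\alpha_{a'}$ whenever $\alpha^*_a=\alpha^*_{a'}$. The next lemma
contains the only small divisor estimate we need.

\begin{lem}\label{divisors}
Applied termwise, $\cG_\alpha$ is an operator $\cE\to\cW$, bounded uniformly in
$\alpha\in\cA$ and $C^\infty$ in $\alpha$ in the operator norm. Its restriction
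to $\alpha\in L(\alpha^*)$ is analytic near $\alpha^*$. If $n=1$, it is
analytic on $\cA$.
\end{lem}

\begin{proof}
Multiply each monomial in $F_k-TF_k$ by a number of modulus at most
$(1+|j|)^t$, and call the sum $B_k+C_kv$. By \eqref{jet} and the exponential
decay of Fourier coefficients, for $|\im\theta|<\rho_{k+1}$ we have
\[
4^k|B_k|+(k+1)^2|C_k|\leq\Gamma\,\frac{(k+1)^2}{2^k}\,\|F_k\|_k
\sum_{j\in\mZ^n}(1+|j|)^te^{-|j|(\rho_k-\rho_{k+1})}.
\]
As $\rho_k-\rho_{k+1}=\rho/\bigl((k+1)(k+2)\bigr)$, the sum grows only
polynomially in $k$. Hence every such multiplier has norm at most $\Gamma_t$.
The derivatives of order $\ell\geq0$ in $\alpha$ of the reciprocal divisors are
bounded by $\Gamma_\ell(1+|j|)^{(\ell+1)\tau}$. Taylor's formula now gives the
first assertion.

Each divisor is an imaginary constant plus one of the linear forms $0$,
$\pm\alpha_a$, $\pm\alpha_a\pm\alpha_{a'}$. If the form vanishes at $\alpha^*$,
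the divisor is constant on $L(\alpha^*)$. All the other divisors stay uniformly
away from zero in a complex neighborhood of $\alpha^*$. So (F2), applied to the
multipliers with the weight $(1+|j|)^{-\tau}$, gives analyticity on
$L(\alpha^*)$. If $n=1$, the divisors tend to infinity with $|j|$, so all the
nonzero ones stay uniformly away from zero in such a neighborhood.
\end{proof}

\subsection{The Equation}

For a field $F$ and an affine field $W=B+Cv$, put
\[
\cR(F,W)=(I+C)^{-1}\bigl[F(\theta,v+W)-(F-TF-\Pi F)\bigr].
\]
The substitution $v\mapsto v+W(\theta,v)$ turns the system
\begin{equation}
\dot\theta=\omega,\qquad \dot v=\Omega_\alpha v+F(\theta,v)
\label{forced}
\end{equation}
into the same system with $(I+C)^{-1}[F(\theta,v+W)-\cL_\alpha W]$ in place of
$F$. For $W=\cG_\alpha F$, the new field is $\cR(F,W)$ by \eqref{homol}. We
collect all the steps of this iteration in one mapping. For $\bF\in\cE$ near
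zero, $\mu\in\fR$, and $\alpha\in\cA$, let
\[
\cH(\bF,\mu,\alpha)=\bigl(F_0-\mu,\ F_1-\cR(F_0,\cG_\alpha F_0),\
F_2-\cR(F_1,\cG_\alpha F_1),\ \ldots\bigr).
\]

\begin{lem}\label{iso}
The mapping $\cH$ takes values in $\cE$ and is $C^\infty$. It is analytic on
any set of parameters $\alpha$ on which Lemma~\ref{divisors} gives analyticity.
Moreover, $\cH(0,0,\alpha)=0$, and the derivative of $\cH$ with respect to
$(\bF,\mu)$ at $(0,0,\alpha)$ is an isomorphism $\cE\times\fR\to\cE$.
\end{lem}

\begin{proof}
Let $\|\bW\|<\frac12$. On $D_{k+1}$ we have
\begin{equation}
|v+W_k|<\tfrac32\,4^{-k-1}+\tfrac12\,4^{-k}=\tfrac78\,4^{-k},\qquad
|(I+C_k)^{-1}|\leq2.
\label{into}
\end{equation}
Together with \eqref{hyperb}, this gives
$\|\cR(F_k,W_k)\|_{k+1}\leq\Gamma\|F_k\|_k$. The field $\cR(F_k,W_k)$ is real
and reversible because $W_k$ is real and equivariant. By (F2), the sequence of
these fields is an analytic function of $(\bF,\bW)$. Substituting
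$\bW=\cG_\alpha\bF$ gives the stated regularity.

Since $\cR(F,W)$ is linear in $F$ and $\cR(F,0)=(T+\Pi)F$, inverting the
derivative means solving
\[
F_0-\mu=X_0,\qquad F_{k+1}-(T+\Pi)F_k=X_{k+1}\quad(k\geq0)
\]
for a given $(X_k)\in\cE$. The operators $T$ and $\Pi$ are projections with
$T\Pi=\Pi T=0$, and $\Pi\mu=\mu$. So these equations say that
$F_k=\mu+X_k+\sum_{l<k}(T+\Pi)X_l$. If $\bF\in\cE$, then
$\Pi F_k=\mu+\sum_{l\leq k}\Pi X_l$ tends to zero by \eqref{hyperb}. This
forces
\[
\mu=-\sum_{l\geq0}\Pi X_l,\qquad
F_k=X_k+\sum_{l<k}TX_l-\sum_{l\geq k}\Pi X_l.
\]
Conversely, by \eqref{hyperb} these sums are dominated by geometric series, so
they define a solution with $\|\mu\|_0+\|\bF\|\leq\Gamma\sup_l\|X_l\|_l$.
\end{proof}

\subsection{The Limit Transformation}

\begin{lem}\label{limit}
For $\|\bW\|<\frac12$, the compositions
$(\mathrm{id}+W_0)\circ\cdots\circ(\mathrm{id}+W_{k-1})$, taken in the variable
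$v$, converge for $|\im\theta|<\rho$ to a real equivariant affine field
$u(\theta)+M(\theta)v$, which depends analytically on $\bW$. If
$\bW=\cG_\alpha\bF$ and $F_{k+1}=\cR(F_k,W_k)$ for all $k$, then
$Y=\Omega_\alpha v+F_0$ satisfies
\begin{equation}
Y(\theta,u)=\partial_\omega u,\qquad
Y_v(\theta,u)M=\partial_\omega M+M\Omega_\alpha.
\label{invar}
\end{equation}
\end{lem}

\begin{proof}
The $k$th composition is $u_k+M_kv$, where $M_{k+1}=M_k(I+C_k)$ and
$u_{k+1}=u_k+M_kB_k$. Since $|C_k|\leq(k+1)^{-2}$ and $|B_k|\leq4^{-k}$, both
sequences converge uniformly in $\theta$ and in complex $\bW$. This proves the
first assertion. Also $|u_k|\leq\frac78$ by \eqref{into}. Under the additional
hypothesis, the $k$th composition transforms the system \eqref{forced} with
$F=F_0$ into that with $F=F_k$. That is,
\[
Y(\theta,u_k+M_kv)=\partial_\omega u_k+(\partial_\omega M_k)v
+M_k(\Omega_\alpha v+F_k)\qquad\text{on }D_k.
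\]
Take the value and the $v$-derivative at $v=0$ and let $k\to\infty$. The terms
containing $F_k$ disappear by \eqref{jet}, and \eqref{invar} remains.
\end{proof}

\section{The Reversible Context~2}\label{cont2}

The setting is that of \cite{S12}. The phase variables are $x\in\mT^n$,
$y\in\mR^m$, and $z\in\mR^{2p}$, with $y$ and $z$ near zero. The parameter
$\nu$ ranges over an open set $\cN\subset\mR^s$. We study the systems
\begin{equation}
\begin{aligned}
\dot x&=H(y,\nu)+f^\sharp(x,y,z,\nu)+\vare f(x,y,z,\nu,\vare),\\
\dot y&=P(y,\nu)+g^\sharp(x,y,z,\nu)+\vare g(x,y,z,\nu,\vare),\\
\dot z&=Q(y,\nu)z+h^\sharp(x,y,z,\nu)+\vare h(x,y,z,\nu,\vare),
\end{aligned}
\label{system}
\end{equation}
where all the functions are real analytic, $f^\sharp=O(|z|)$, and
$g^\sharp,h^\sharp=O(|z|^2)$. They are assumed reversible with respect to
$G:(x,y,z)\mapsto(-x,-y,Kz)$; in particular, $H$ and $P$ are even in $y$. We
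also assume that $Q(0,\nu)=\fT(\alpha(\nu),\beta(\nu))$ has simple spectrum and
that the components of $\alpha(\nu)$ and $\beta(\nu)$ are positive.

Choose any set $\fZ\subset\{1,\ldots,d_1+d_3\}$ and let $\kappa$ be its
cardinality. The subscript $+$ denotes the components of a vector with indices
in $\fZ$. Given $\nu^0\in\cN$, write $\omega=H(0,\nu^0)$,
$\alpha^0=\alpha(\nu^0)$, and $\beta^0=\beta(\nu^0)$. We call the data
\emph{exceptional} if $n\geq2$ and $\alpha^0_a=\alpha^0_{a'}$ for some
$a\notin\fZ$ and $a'\neq a$.

\begin{thm}[cf.\ {\cite[Theorem~2]{S12}}]\label{main}
Let $P(0,\nu^0)=0$, let \eqref{Dioph} hold, and let the mapping
\begin{equation}
\nu\mapsto\bigl(H(0,\nu),\,P(0,\nu),\,\beta(\nu),\,\alpha_+(\nu)\bigr)
\label{submersion}
\end{equation}
be a submersion at $\nu^0$, so that $s'=s-n-m-d-\kappa\geq0$. Then for $\chi$
in a ball $\cB$ around $0\in\mR^{s'}$ and for $|\vare|<\vare_0$, with some
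$\vare_0>0$, there are $\nu(\chi,\vare)\in\cN$ and
$\alpha'(\chi,\vare)\in\mR^{d_1+d_3}$ with the following properties.
\begin{itemize}
\item[(a)] For each $\vare$, the mapping $\chi\mapsto\nu(\chi,\vare)$ embeds
$\cB$ as an $s'$-dimensional surface $\cS_\vare\subset\cN$. At
$\nu=\nu(\chi,\vare)$, the system \eqref{system} has an analytic
$G$-invariant reducible invariant $n$-torus with frequency vector $\omega$ and
Floquet matrix $\diag\bigl(0_m,\fT(\alpha',\beta^0)\bigr)$. The components of
$\alpha'$ are positive, and $\alpha'_+=\alpha^0_+$.
\item[(b)] $\nu(0,0)=\nu^0$, and at $\vare=0$ every torus is $\{y=0,\,z=0\}$.
\item[(c)] The functions $\nu$ and $\alpha'$, the tori, and the reducing
coordinates are $C^\infty$ in $(\chi,\vare)$. Unless the data are exceptional,
they are analytic in $(\chi,\vare)$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{The equation.} Complete \eqref{submersion} to an analytic chart near
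$\nu^0$ by coordinates $\chi$ vanishing at $\nu^0$. Let $\eta$ be a scaling
parameter. For small $\mu=(\sigma,\psi,\fT(q,r)v_3)\in\fR$, $\chi$, and $\eta$,
define $\nu$ as the point with the given $\chi$ and with
\[
H(0,\nu)=\omega+\eta\sigma,\quad P(0,\nu)=\eta\psi,\quad
\beta(\nu)=\beta^0+r,\quad \alpha_+(\nu)=\alpha^0_++q_+.
\]
Put $\alpha'=\alpha(\nu)-q$. Then $\alpha'\in\cA$, $\alpha'_+=\alpha^0_+$, and
$Q(0,\nu)=\fT(\alpha',\beta^0)+\fT(q,r)$.

In \eqref{system}, substitute
\begin{equation}
x=\theta+\eta v_1,\quad y=\eta v_2,\quad z=\eta^2v_3,\quad
\vare=\eta^3\delta,\qquad\text{where }\dot\theta=\omega.
\label{scale}
\end{equation}
We obtain $\dot v=Y(\theta,v)$ with
\begin{align*}
Y_1&=\sigma+\eta^{-1}\bigl[H(\eta v_2,\nu)-H(0,\nu)+f^\sharp\bigr]
+\eta^2\delta f,\\
Y_2&=\psi+\eta^{-1}\bigl[P(\eta v_2,\nu)-P(0,\nu)+g^\sharp\bigr]
+\eta^2\delta g,\\
Y_3&=Q(\eta v_2,\nu)v_3+\eta^{-2}h^\sharp+\eta\delta h.
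\end{align*}
Since $H$ and $P$ are even in $y$, the square brackets are $O(\eta^2)$, and
$h^\sharp=O(\eta^4)$. Hence
\[
Y=\Omega_{\alpha'}v+\mu+\eta Z,
\]
where $Z$ is analytic in all the variables, also at $\eta=0$. The field $Z$ is
real and reversible. Choose $\rho$ so that the functions in \eqref{system} are
holomorphic and bounded for $|\im x|<3\rho$ and small $y$, $z$, $\nu-\nu^0$,
$\vare$. Then $Z$ is an analytic $\cE_0$-valued function of
$(\mu,\chi,\eta,\delta)$ near zero.

Consider the equation
\begin{equation}
\cH(\bF,\mu,\alpha')=(\eta Z,0,0,\ldots)
\label{master}
\end{equation}
with the unknown $(\bF,\mu)$ and the parameters $(\chi,\eta,\delta)$. It holds
at the origin. There its derivative in the unknown is the isomorphism of
Lemma~\ref{iso}: the right-hand side contributes nothing as $\eta=0$, and
$\alpha'$ contributes nothing as $\bF=0$. By (F1), equation \eqref{master} has
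a unique small solution, which is $C^\infty$ in $(\chi,\eta,\delta)$. If the
data are not exceptional, then either $n=1$ or $\alpha'$ always lies in
$L(\alpha^0)$, so the equation and its solution are analytic.

The first component of \eqref{master} says that $Y=\Omega_{\alpha'}v+F_0$. The
others are the recursion of Lemma~\ref{limit}. That lemma gives $u$ and $M$
satisfying \eqref{invar} with $\alpha=\alpha'$, as regular in the parameters as
the solution is.

\emph{The solution for $\delta=0$.} Try $\mu=0$ and $F_0=\eta Z$. By the
formulas for $Y$, the affine part of $F_0$ is
$c(\theta)v=(\eta f^\sharp_z(\theta,0,0,\nu)v_3,\,0,\,0)$. It contains no
resonant monomials, and $W_0=\cG_{\alpha'}F_0=C_0(\theta)v$ has the same block
form, so $cC_0=0$. Therefore
\[
F_1=\cR(F_0,W_0)=(I+C_0)^{-1}(TF_0)(\theta,v+C_0v)
\]
has no affine part. It follows that $\cG_{\alpha'}F_1=0$ and
$\cR(F_1,0)=F_1$. Thus $\mu=0$ and $\bF=(F_0,F_1,F_1,\ldots)$ solve
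\eqref{master}, and $\|\bF\|=O(\eta)$ by \eqref{hyperb}. By uniqueness, this is
our solution for $\delta=0$ and small $(\chi,\eta)$. For it, $u=0$ and
$M=I+C_0$.

\emph{The tori.} Fix a small $\eta>0$ once and for all, so that
$\delta=\vare/\eta^3$. The solution determines $\nu(\chi,\vare)$ and
$\alpha'(\chi,\vare)$. The surface $\cS_\vare$ is a graph over $\chi$ in our
chart, and $\nu(0,0)=\nu^0$. Let $S=\diag(\eta I_{n+m},\eta^2I_{2p})$. For
$\xi\in\mT^n$ and $X\in\mR^{m+2p}$, put
\[
\Psi(\xi,X)=(\xi,0,0)+S\bigl[u(\xi)+M(\xi)(0,X)\bigr].
\]
At $\vare=0$ we have $\Psi(\xi,0)=(\xi,0,0)$, and $D\Psi(\xi,0)$ is triangular
and invertible. This gives (b). It also shows that, for $\chi$ in a small ball
and small $\vare$, the mapping $\Psi$ is an analytic diffeomorphism of a
neighborhood of $\{X=0\}$ onto its image.

Let $V$ be the vector field \eqref{system} and let
$\Lambda=\diag\bigl(0_m,\fT(\alpha',\beta^0)\bigr)$. By \eqref{scale} and
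\eqref{invar},
\begin{align*}
V\circ\Psi&=(\omega,0,0)+SY\bigl(\xi,u+M(0,X)\bigr)\\
&=(\omega,0,0)+S\bigl[\partial_\omega u+(\partial_\omega M)(0,X)
+M(0,\Lambda X)\bigr]+O(|X|^2)\\
&=D\Psi\cdot(\omega,\Lambda X)+O(|X|^2).
\end{align*}
So in the coordinates $(\xi,X)$ the system is $\dot\xi=\omega+O(|X|^2)$,
$\dot X=\Lambda X+O(|X|^2)$. Finally, $u(-\xi)=Ru(\xi)$ and
$M(-\xi)R=RM(\xi)$, so $\Psi$ commutes with $G$ and the torus $\{X=0\}$ is
$G$-invariant. This proves (a) and (c).
\end{proof}

\section{Coinciding Real Parts}\label{exception}

\subsection{What Remains Analytic}

\begin{prop}\label{dense}
For exceptional data, the family in Theorem~\ref{main} can be chosen analytic
on an open dense subset of $\cB\times(-\vare_0,\vare_0)$ and, for every fixed
$\vare$, analytic in $\chi$ on an open dense subset of $\cB$.
\end{prop}

\begin{proof}
In either domain, the set of pairs $(a,a')$ with $\alpha'_a=\alpha'_{a'}$ is
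locally constant on an open dense subset. Take a point of this subset, let
$\alpha^*$ be the value of $\alpha'$ there, and let $\pi$ be the orthogonal
projection onto $L(\alpha^*)$. Near this point, our solution also satisfies
\eqref{master} with $\pi\alpha'$ as the third argument of $\cH$, and the new
equation is analytic. Its derivative in $(\bF,\mu)$ differs from that of
\eqref{master} only in the term where $\cG_\alpha\bF$ is differentiated in
$\alpha$. This term is $O(\|\bF\|)$, so the derivative is invertible if $\eta$,
$\cB$, and $\vare_0$ were chosen small enough. Now (F1) applies.
\end{proof}

\subsection{A Counterexample}

Take $n=2$, $m=1$, $d_1=d_2=0$, $d_3=2$, and $\fZ=\varnothing$. On a block
$(z_1,z_2,z_3,z_4)$ use the coordinates
$\zeta^\pm=(z_1\pm z_2)-i(z_3\pm z_4)$. Then $K$ interchanges $\zeta^+$ and
$\zeta^-$, and the block of $\fT$ multiplies $\zeta^\pm$ by
$\pm(\alpha+i\beta)$. With two blocks we have $\zeta^\pm\in\mC^2$. Consider the
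system
\begin{equation}
\dot x=\omega+\sigma,\quad \dot y=\psi,\quad
\dot\zeta^\pm=\pm\begin{pmatrix}1+t+i\beta_1&\vare\varphi(x)\\
\vare\varphi(x)&1+i\beta_2\end{pmatrix}\zeta^\pm,
\label{example}
\end{equation}
where $\varphi(x)=\sum_{j\in\mZ^2}e^{-|j|}e^{i\langle j,x\rangle}$ is real and
even. The parameter $\nu=(\sigma,\psi,\beta,t)\in\mR^6$ is close to
$\nu^0=(0,0,\beta^0,0)$, where $\beta^0_1>\beta^0_2>0$ and \eqref{Dioph} holds.
All the hypotheses of Theorem~\ref{main}, which are those of
\cite[Theorem~2]{S12}, are satisfied, with $s'=1$ and $\alpha^0=(1,1)$.

\begin{prop}\label{counter}
For the system \eqref{example}, no family with properties \textup{(a)} and
\textup{(b)}, even one defined for $\vare\geq0$ only, has $\nu$ and $\alpha'$
analytic in $(\chi,\sqrt\vare)$ at the origin.
\end{prop}

\begin{proof}
Suppose that there is such a family. Bounded trajectories have $\psi=0$ and
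$z=0$, so each torus is $\{y=\mathrm{const},\,z=0\}$ and
$\omega+\sigma\in\mathsf{GL}(2,\mZ)\,\omega$. This set is countable, so
$\sigma\equiv0$ by continuity. Next, constant matrices related by a
quasi-periodic change of frame have the same eigenvalues modulo the numbers
$i\langle j,\omega\rangle$, as one sees by comparing Fourier coefficients.
Hence $\beta$ takes countably many values on $\cS_0$, and $\beta\equiv\beta^0$
there. We may therefore use $t$ in place of $\chi$. The Lyapunov exponents of
the torus are $0$, $\pm\alpha'_1$, $\pm\alpha'_2$, so after renumbering
$\alpha'(t,0)=(1+t,1)$.

Fix a small $t>0$ and let $\vare\to0$. The line field
$\zeta^+_2=w(x)\zeta^+_1$ is invariant if
\[
\partial_\omega w+(t+i\beta_1-i\beta_2)w=\vare\varphi\,(1-w^2).
\]
On absolutely convergent Fourier series, the operator on the left has an
inverse of norm at most $1/t$. By the contraction principle there is a solution
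\[
w=\vare\sum_j\frac{e^{-|j|}e^{i\langle j,x\rangle}}
{t+i(\beta_1-\beta_2+\langle j,\omega\rangle)}+O(\vare^3),
\]
uniformly in $\beta$. The Lyapunov exponent along this line field is the mean
of $1+t+\vare\re(\varphi w)$, and for small $\vare$ it must be $\alpha'_1$.
Since $\beta\to\beta^0$, we get $\alpha'_1=1+t+\vare^2\Phi(t)+o(\vare^2)$,
where
\[
\Phi(t)=\frac12\sum_je^{-2|j|}
\Bigl(\frac1{t+i\Delta_j}+\frac1{t-i\Delta_j}\Bigr),\qquad
\Delta_j=\beta^0_1-\beta^0_2+\langle j,\omega\rangle.
\]
Thus, for small $t>0$, $\Phi(t)$ is the coefficient of $(\sqrt\vare)^4$ in
$\alpha'_1$. It therefore extends holomorphically to a disk around $t=0$.

On the other hand, the series is holomorphic for $\re t>0$, and all its terms
have positive real parts there. Hence
$\re\Phi(t+i\Delta_j)\geq e^{-2|j|}/(2t)$ for real $t>0$. The numbers
$\Delta_j$ are dense in $\mR$, so $\Phi$ is unbounded in every half-disk
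centered at $0$. This is a contradiction.
\end{proof}

The step of \cite{S12} that fails here is the assertion, in its Subsection~2.3,
that the inverse of the homological operator is analytic in the parameters. In
the example, the divisors $t+i\Delta_j$ vanish at complex values of $t$ that
accumulate at zero.

\end{document}
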